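\documentclass[12pt]{article}
\usepackage[body={17cm,23cm},centering]{geometry}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\W}{\Omega}
\newcommand{\dt}{\partial}

\begin{document}

\title{Necessary and sufficient conditions for tri-vector deformations with external fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the solution generating tri-vector deformations of the full SL(5) exceptional field theory. The tri-vector is an arbitrary field tangent to spacelike isometry orbits of dimension at most four, and no tri-Killing ansatz is assumed. We prove that it maps every invariant solution of 11D supergravity to a solution if and only if it is a product of three commuting Killing vectors or has the form $P_4\wedge(P_1\wedge P_2+M\wedge P_3)$, with $P_m$ translations and $M$ a rotation. The tri-Killing ansatz, unimodularity and the generalized Yang--Baxter equation, known so far as sufficient conditions, are therefore necessary.
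\end{abstract}

\tableofcontents

\section{Introduction}

Gauge/gravity duality turns a deformation of a strongly coupled field theory into a deformation of a supergravity background, so rules that produce new backgrounds from old ones are a tool for field theory. The standard example is the $\beta$-deformation of $\mathcal N=4$ super Yang--Mills theory \cite{LS}, whose dual was obtained in \cite{LM} by a duality rotation along two commuting isometries. The same work deformed 11D backgrounds by an $\mathrm{SL}(2,\R)$ rotation along three commuting isometries. In ten dimensions the construction extends to bi-vectors built from non-commuting Killing vectors, subject to the classical Yang--Baxter equation and the unimodularity condition \cite{BW,BKOS,BM}.

The 11D counterpart is the tri-vector deformation, introduced in \cite{BDMOS,BGM20} as a local transformation in the SL(5) exceptional field theory (ExFT). One takes $\W=\frac1{3!}\rho^{\alpha\beta\gamma}k_\alpha\wedge k_\beta\wedge k_\gamma$, where $k_\alpha$ are Killing vectors with structure constants $f_{\alpha\beta}{}^\gamma$, and imposes unimodularity and the generalized Yang--Baxter equation \cite{Sak,MT,GM},
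\begin{equation}\label{YB}
\rho^{\alpha\beta\gamma}f_{\beta\gamma}{}^\delta=0,\qquad
\rho^{\alpha_1[\alpha_2|\beta|}\rho^{\alpha_3\alpha_4|\gamma|}f_{\gamma\beta}{}^{\alpha_5]}-(\alpha_1\leftrightarrow\alpha_2)=0 .
\end{equation}
Barakin, Gubarev and Musaev \cite{BGM24} showed that these conditions are sufficient in the $7+4$ split with all external fields present, provided the Killing vectors are constant along the external space.

These results do not say which of the hypotheses are needed, or how many deformations satisfy them. For bi-vectors there are partial converses. The Yang--Baxter equation was derived perturbatively from the field equations within the bi-Killing ansatz \cite{BOSY}, and $\mathrm O(D,D)$ transformations that preserve constant generalized fluxes were analysed in \cite{BD}. For tri-vectors we know of no converse. On the contrary, it has been argued that in the SL(5) case unimodularity alone is enough \cite{GM}, and non-abelian deformations along compact isometries have been proposed \cite{MP}. These arguments rest on invariance of generalized fluxes. As stressed in \cite{BMP}, this requires an invariant vielbein, which need not exist for non-commuting isometries.

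In this paper we settle the question for spacelike orbits, the setting of \cite{BGM24}. We let $\W$ be an arbitrary tri-vector tangent to the orbits, depending on all eleven coordinates, and ask that it map every invariant solution to a solution. We find that there are exactly two possibilities: the abelian deformation, and one non-abelian family, which is the uplift of a known almost abelian $r$-matrix \cite{BW,vT}. Both obey \eqref{YB}. The necessity proof works directly with the 11D equations. It uses the null energy condition and the limits of very small and very large deformation.

The paper is structured as follows. In Section \ref{sec:def} we recall the deformation map and state the result. In Section \ref{sec:nec} we derive differential conditions on $\W$, and in Section \ref{sec:sol} we solve them for every isometry algebra. In Section \ref{sec:suf} we show that the resulting tri-vectors generate solutions and draw the consequences. Section \ref{sec:dis} discusses open questions.

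\section{Tri-vector deformations in the 7+4 split}\label{sec:def}

\subsection{Invariant backgrounds}

The equations of 11D supergravity for the metric $G$ and the flux $F=dC$ are
\begin{equation}\label{eom}
R_{\hat\mu\hat\nu}=\tfrac1{12}\Big(F_{\hat\mu\hat\rho\hat\sigma\hat\tau}F_{\hat\nu}{}^{\hat\rho\hat\sigma\hat\tau}-\tfrac1{12}G_{\hat\mu\hat\nu}F^2\Big),\qquad d*F=-\tfrac12F\wedge F .
\end{equation}
They are invariant under $(G,C)\to(\lambda^2G,\lambda^3C)$. They also imply the null energy condition, $\Ric(k,k)\ge0$ for null $k$.

All statements below are local. Space-time is $U\times X$, where $U\subset\R^7$ is connected with coordinates $x^\mu$, and $X$ is a contractible four-manifold with coordinates $y^m$. Let $\g$ be a Lie algebra of vector fields acting transitively on $X$ and preserving some Riemannian metric. Its isotropy algebra is $\h\subset\so(4)$, and invariant tensors on $X$ are the same as $\h$-invariant tensors at one point. We call a background \emph{invariant} if the fibres $X$ are spacelike and $\Lie_kG=\Lie_kC=0$ for all $k\in\g$. As in \cite{BGM24}, invariance is required of the potential.

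We take $\g$ to be maximal, in the sense that it contains every vector field on $X$ that preserves all $\g$-invariant metrics and forms. Enlarging $\g$ in this way does not change the class of backgrounds.

With $Dy^m=dy^m+A_\mu{}^mdx^\mu$ the fields decompose as
\begin{equation}
\begin{aligned}
G&=G_{\mu\nu}dx^\mu dx^\nu+\phi_{mn}Dy^mDy^n,\\
C&=\tfrac1{3!}C_{mnk}Dy^m\wedge Dy^n\wedge Dy^k+\tfrac12A_{\mu mn}dx^\mu\wedge Dy^m\wedge Dy^n+\dots
\end{aligned}
\end{equation}
We write $G_7$ for the external block $G_{\mu\nu}dx^\mu dx^\nu$.

\subsection{The deformation map}

The SL(5) ExFT \cite{Mus} arranges these fields into a 7D Einstein frame metric, a generalized metric $m_{MN}$, vectors $A_\mu{}^{MN}$ and field strengths $\mathcal F_{\mu\nu}{}^{MN}$, $\mathcal F_{\mu\nu\rho M}$. Together they determine $G$ and $F$. A tri-vector $\W^{mnk}(x,y)$ defines the matrix $O(\W)=\exp(\W^{mnk}T_{mnk})\in\mathrm{SL}(5)$. The deformation of \cite{BGM24} is the linear action of $O(\W)$ on these multiplets. The generators $T_{mnk}$ commute, so that
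\begin{equation}\label{group}
O(\W_1+\W_2)=O(\W_2)\,O(\W_1).
\end{equation}

Let $\varepsilon$ be the volume tensor of $\phi$, and put
\begin{equation}
W_m=\tfrac1{3!}\varepsilon_{mnkl}\W^{nkl},\qquad V^m=\tfrac1{3!}\varepsilon^{mnkl}C_{nkl},\qquad N=(1-W\cdot V)^2+|W|^2>0 .
\end{equation}
The deformed metric and the internal three-form are \cite{BGM20,BGM24}
\begin{equation}\label{map}
\begin{aligned}
G'_{\mu\nu}&=N^{1/3}G_{\mu\nu}, &\phi'_{mn}&=N^{-2/3}\big(\phi_{mn}+(1+|V|^2)W_mW_n-2V_{(m}W_{n)}\big),\\
A'_\mu{}^m&=A_\mu{}^m+\tfrac12\W^{mkl}A_{\mu kl},\quad &C'_{mnk}&=N^{-1}\big((1-W\cdot V)C_{mnk}-\W_{mnk}\big).
\end{aligned}
\end{equation}
Convention-dependent signs will play no role. The map is covariant under diffeomorphisms that preserve the fibration. If $C=0$ and $A_\mu{}^m=0$, all external field strengths vanish and the deformation is
\begin{equation}\label{vac}
G'=N^{1/3}G_7+N^{-2/3}(\phi+W\otimes W),\qquad C'=-\W^\flat/N,\qquad N=1+|W|^2,
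\end{equation}
with $F'=dC'$. Here $\W^\flat$ is $\W$ with its indices lowered by $\phi$.

Our main result is the following.

\medskip\noindent\textbf{Theorem.} \emph{Let $\W$ be any smooth tri-vector field on $U\times X$ tangent to $X$. The following statements are equivalent.}
\begin{itemize}
\item[(a)] \emph{The deformation by $\W$ maps every invariant solution of \eqref{eom}, defined on an open subset of $U\times X$, to a solution.}
\item[(b)] \emph{It does so for the invariant solutions with $F=0$.}
\item[(c)] \emph{$\W$ does not depend on $x^\mu$ and has one of the forms}
\begin{equation}\label{forms}
\text{(I)}\quad\W=k_1\wedge k_2\wedge k_3,\qquad\qquad\text{(II)}\quad\W=P_4\wedge(P_1\wedge P_2+M\wedge P_3).
\end{equation}
\emph{In} (I) \emph{the $k_i\in\g$ commute. In} (II) \emph{$P_m=\dt_m$ and $M=y^1\dt_2-y^2\dt_1$ in suitable coordinates, and all five vectors belong to $\g$.}
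\end{itemize}

Clearly (a) implies (b). Sections \ref{sec:nec} and \ref{sec:sol} show that (b) implies (c), and Section \ref{sec:suf} that (c) implies (a). Three-dimensional orbits are treated in Section \ref{sec:cons}. Smaller orbits carry no tri-vector.

\section{Necessary conditions}\label{sec:nec}

Assume (b). From now on $R$, $\Ric$ and $\Delta$ refer to an invariant metric $\phi$ on $X$, unless stated otherwise.

\subsection{Test backgrounds}

For every invariant metric $\phi$ and every constant $\sigma$ there is an invariant vacuum solution
\begin{equation}\label{test}
G=-dt^2+\sum_{i=1}^6a_i(t)^2dz_i^2+\phi_t,\qquad C=0,
\end{equation}
such that $\phi_0=\phi$ and $K\equiv\frac12\phi_t^{-1}\dot\phi_t$ equals $\sigma\mathbf 1$ at $t=0$. Indeed, the momentum constraint holds identically for these data. With $\dot a_i/a_i=(p_1,p_2,0,\dots,0)$ the Hamiltonian constraint is
\[
R+2p_1p_2+8\sigma(p_1+p_2)+12\sigma^2=0,
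\]
and it can be solved for $p_2$. The evolution equations are ordinary differential equations and preserve the constraints. The slice $t=0$ can be placed through any $x_0\in U$.

Two remarks will be useful. First, by \eqref{vac} the deformation of $\lambda^2G$ by $\W$ is the rescaled deformation of $G$ by $\lambda^3\W$. Hence $\gamma\W$ maps \eqref{test} to a solution for every $\gamma>0$. Second, property (b) is inherited by the image of $\W$ under any diffeomorphism that preserves the fibration and commutes with $\g$.

\subsection{Null energy condition}\label{sec:null}

Consider metrics $G^f=e^{2A}G_7+\phi'$, where $A(x,y,s)$ and $\phi'(x,y,s)$ are evaluated at $s=f(x)$, and $e^{5A}\sqrt{\det\phi'}$ does not depend on $s$. Fix a null vector $\ell$ at $x_0$. Suppose that $G^f$ obeys the null energy condition for functions $f$ with $f(x_0)=0$ and $\Lambda=\ell(f)$ arbitrarily large. We claim that
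\begin{equation}\label{stat}
\dt_sA=0,\qquad\dt_s\phi'=0\qquad\text{at } x=x_0,\ s=0 .
\end{equation}

To see this, choose a function $\chi(x)$ whose $G_7$-gradient is null and equals $\ell$ at $x_0$. Its $G^f$-gradient $k$ is also null, and the Raychaudhuri equation gives
\[
\Ric^f(k,k)=-k(\Box\chi)-|\nabla\nabla\chi|^2 .
\]
By the assumption on the determinant, $e^{2A}\Box\chi$ does not depend on $f$, so the first term is $O(\Lambda)$. The second is the sum of squares of the components of $\frac12\Lie_kG^f$ along the five transverse external directions and the four internal ones. Therefore
\begin{equation}
\Ric^f(k,k)=-e^{-4A}\Lambda^2\Big(5(\dt_sA)^2+\tfrac14|\dt_s\phi'|^2\Big)+O(\Lambda),
\end{equation}
which proves \eqref{stat}.

Now let $\W_s$ be one of the families
\[
\W_s(x,y)=\W(x+se,y),\qquad\qquad\W_s=(\exp s\xi)_*\W .
\]
Here $e$ is a constant vector, and $\xi$ is an invariant vector field on $X$, that is, one commuting with $\g$. In the first case take $\ell$ not parallel to $e$, and $f$ linear with $e(f)=0$. In both cases $\W_{f(x)}$ is the image of $\W$ under a diffeomorphism commuting with $\g$, so it maps \eqref{test} to a solution.

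The deformed metric \eqref{vac} has the form $G^f$, with $e^{2A}=N^{1/3}$ and $e^{5A}\sqrt{\det\phi'}=\sqrt{\det\phi}$. By \eqref{stat} the tensor $W\otimes W$ is stationary in $s$. Hence so is $W$ wherever it is non-zero, and then everywhere by continuity. We conclude that
\begin{equation}\label{inv}
\dt_\mu\W=0,\qquad\Lie_\xi\W=0\quad\text{for every invariant vector field }\xi .
\end{equation}

\subsection{Small deformations}

At first order in $\gamma$ the deformation of \eqref{test} by $\gamma\W$ only switches on a three-form. Hence $d*d\W^\flat=0$ in the background \eqref{test}. Up to a sign, $\W^\flat=\iota_W\vol_\phi$. Since $\W$ does not depend on $t$, we have $\dot W=(\tr K)W$ and
\[
\dt_t\W^\flat=\iota_E\vol_\phi,\qquad E=2(\tr K-K)W .
\]
With $a=\prod_ia_i$ and $d$ acting on $X$, the Maxwell equation splits into
\begin{equation}
dE=0,\qquad\dt_t(aE)=a\,d(\dv W).
\end{equation}
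At $t=0$ the first equation reads $6\sigma\,dW=0$. For the second take $\sigma=0$, in which case the vacuum equations give $\dot K=-\Ric$ at $t=0$. We obtain
\begin{equation}\label{lin}
W=dh,\qquad d(\Delta h)=-2(R-\Ric)\,dh,
\end{equation}
for every invariant metric $\phi$. Changing $\phi$ only multiplies $W$ by a constant. Since $W$ is closed, the second condition in \eqref{inv} becomes
\begin{equation}\label{xi}
d\big(W(\xi)\big)=(\dv\xi)\,W .
\end{equation}

One more condition comes from a pure gauge three-form. Let $\omega$ be a closed invariant two-form on $X$, and let $v_\omega^m=\frac12\W^{mkl}\omega_{kl}$. Add $C=df\wedge\omega$ to \eqref{test}. By \eqref{map} the deformed metric is that of \eqref{vac} with $dy^m$ replaced by $dy^m+v_\omega^m\,df$. The flow of $v_\omega$ for the time $f(x)$ removes this shift and replaces $N$ and $\phi'$ by their pull-backs. This flow preserves the volume, because $\iota_{v_\omega}\vol_\phi=\pm W\wedge\omega$ is closed. Thus \eqref{stat} applies, and $v_\omega$ preserves $N$ and $\phi'$. It also preserves $W$, since $W(v_\omega)=0$ and $dW=0$. Hence
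\begin{equation}\label{kill}
\Lie_{v_\omega}\phi=0\quad\text{for every invariant metric $\phi$ and closed invariant $\omega$.}
\end{equation}

\subsection{Large deformations}

Work in a region where $w=|W|\ne0$. We call the level sets of $h$ the leaves, and denote their metric by $g$ and their unit normal by $n$. Put
\begin{equation}
Y=\nabla\nabla h,\qquad T=\tr Y=\Delta h,\qquad u=\ln w,\qquad\kappa=(T-2Y_{nn})/w .
\end{equation}
Choose coordinates $(h,y^i)$ in which
\[
\phi_t=b^2dh^2+g_{ij}(dy^i+\beta^idh)(dy^j+\beta^jdh),
\]
with $\beta^i=0$ and $b=1/w$ at $t=0$. For the tri-vector $\gamma\W$ we have $N=1+\gamma^2w^2$, and \eqref{vac} becomes
\begin{equation}
\begin{aligned}
G_\gamma&=N^{1/3}(G_7+b^2dh^2)+N^{-2/3}g_{ij}(dy^i+\beta^idh)(dy^j+\beta^jdh),\\
C_\gamma&=\pm\frac{\gamma w^2}{N}\,\nu\,\bigwedge_i(dy^i+\beta^idh),\qquad\nu=\frac{\sqrt{\det g}}{w}.
\end{aligned}
\end{equation}
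The function $\nu$ is the inverse of the single component of $\W$, so it does not depend on $t$. At $t=0$ the mean curvature of the leaves is $(T-Y_{nn})/w$ and $n(w)=Y_{nn}$. This gives $\dt_h\nu=\kappa\nu/w$.

Now substitute $x=x_0+\tilde x/\gamma$ and $h=h_0+\tilde h/\gamma$. The fields $(\gamma^{4/3}G_\gamma,\gamma^2F_\gamma)$ solve \eqref{eom}. As $\gamma\to\infty$ they converge, with all derivatives, to
\begin{equation}
G_\infty=w^{2/3}\eta+w^{-4/3}\bar g,\qquad F_\infty=\pm\kappa\,w^{2/3}\,\vol_4,\qquad\bar g=d\tilde h^2+g .
\end{equation}
Here $\eta$ is the 7D Minkowski metric, $\vol_4$ is the volume form of $w^{-4/3}\bar g$, and $g,w,\kappa$ are restricted to the leaf $h=h_0$. The limit is therefore a solution.

Writing $Q=\Delta_gu+|du|_g^2$, the external and internal Einstein equations of this solution are
\[
-\tfrac13w^2Q\,\eta=-\tfrac16\kappa^2w^2\eta,\qquad
\Ric_g-\nabla\nabla u-3\,du\otimes du+\tfrac23Q\,\bar g=\tfrac13\kappa^2\bar g .
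\]
The Maxwell equation says that $w^{7/3}\cdot\kappa w^{2/3}$ is constant. Hence on every leaf, and for every invariant metric,
\begin{equation}\label{leaf}
\Ric_g=\nabla\nabla u+3\,du\otimes du,\qquad\Delta_gu+|du|_g^2=\tfrac12\kappa^2,\qquad\kappa w^3=\text{const}.
\end{equation}
In particular, \emph{if $w$ is constant along the leaves, then the leaves are flat and $\kappa=0$.}

The first two equations give $R_g=\frac12\kappa^2+2|du|_g^2$, where $\dt_iu=Y_{ni}/w$. On the other hand, the second fundamental form of the leaves is $Y_{ij}/w$, and the Gauss equation gives
\[
w^2R_g=w^2(R-2\Ric_{nn})+(T-Y_{nn})^2-Y_{ij}Y^{ij}.
\]
Comparing the two expressions we obtain
\begin{equation}\label{quad}
|Y|^2-\tfrac12T^2=R\,|W|^2-2\,\Ric(W,W).
\end{equation}

\section{Solution of the conditions}\label{sec:sol}

We now solve \eqref{inv}, \eqref{lin}, \eqref{xi}, \eqref{kill}, \eqref{leaf} and \eqref{quad} for $\W\neq0$. The system \eqref{lin} is elliptic with analytic coefficients, so $W$ is analytic. It is thus enough to determine $\W$ on an open set where $W\ne0$.

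We first treat fibres of constant curvature and then go through the possible isotropy algebras. The geometries that appear are the classical homogeneous four-manifolds \cite{Ish}. We derive the list as we go.

\subsection{Fibres of constant curvature}\label{sec:cc}

\paragraph{Flat fibres.} By \eqref{lin} $T$ is constant, and by \eqref{quad} $|Y|^2=T^2/2$. The Cartesian components of $Y$ are harmonic, so $0=\Delta|Y|^2=2|\dt Y|^2$ and $Y$ is constant.

The gradient of $\kappa w^3=T|W|^2-2Y(W,W)$ is $2SW$, where $S=TY-2Y^2$. Therefore \eqref{leaf} gives $SW\wedge W=0$. This is a polynomial identity for $W\in W(0)+\mathrm{im}\,Y$, and its quadratic part says that $S$ is a multiple of the identity on $\mathrm{im}\,Y$. Since $S$ vanishes on $\ker Y$ and $\tr S=T^2-2|Y|^2=0$, we get $S=0$.

All non-zero eigenvalues of $Y$ thus equal $T/2$, so there are none or exactly two. After a Euclidean motion,
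\begin{equation}\label{flat}
h=\tfrac12\alpha(y_1^2+y_2^2)+\beta y_3,\qquad\W=\alpha\,M\wedge P_3\wedge P_4+\beta\,P_1\wedge P_2\wedge P_4 .
\end{equation}
For $\alpha\beta=0$ this has the form (I). Otherwise a rescaling of $y_3$ and $y_4$ brings it to the form (II). Whenever we use \eqref{flat}, we must check that the vectors in it belong to $\g$.

\paragraph{Curved fibres.} Let $X$ have curvature $q=\pm1$, and put $m=3$. Alternatively, let $X=X_3\times\R$, where $X_3$ has curvature $q=\pm1$ and $h$ is a function on $X_3$, and put $m=2$. After a constant shift of $h$, equations \eqref{lin} and \eqref{quad} read in both cases
\[
\Delta h=-2m^2qh,\qquad|Y|^2=2m^4h^2+m(m-1)q\,w^2 .
\]
The Bochner formula gives $\frac12\Delta w^2=2m^4h^2-m^2q\,w^2$. It follows that $\psi=w^2+m^2qh^2$ is harmonic.

The next step adapts an argument from the theory of isoparametric hypersurfaces \cite{Mun}. The cone $q\,d\varrho^2+\varrho^2ds^2$ over the curved factor is flat, and on it
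\[
\Box(\varrho^jf)=\varrho^{j-2}\big(\Delta f+qj(j+m)f\big).
\]
So $\hat h=\varrho^mh$ is harmonic, and $|\dt\hat h|^2=\varrho^{2m-2}\psi$. Applying $\Box|\dt^j\hat h|^2=2|\dt^{j+1}\hat h|^2$ repeatedly, we find that $|\dt^m\hat h|^2$ is a non-zero multiple of $\psi$ and that $|\dt^{m+1}\hat h|^2=0$.

The tensor $\dt^{m+1}\hat h$ has no radial components, because $\dt^m\hat h$ is homogeneous of degree zero. Its norm is therefore positive definite for either sign of $q$, and it vanishes. Thus $\hat h$ is a polynomial of degree $m$ and $\psi$ is constant. Consequently $w$ is a function of $h$, the leaves are flat, and $\kappa=0$.

For $m=3$, flatness and the Gauss equation give $\lambda_i\lambda_j=-q$ for all pairs $i\ne j$ of principal curvatures. This is impossible on $S^4$. On $H^4$ the leaves are parallel horospheres, and $\kappa=0$ makes $\W$ a constant multiple of the product of their three translations.

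For $m=2$, the function $\hat h$ is a quadratic form given by a traceless self-adjoint operator $H$ on $\R^4$ or $\R^{1,3}$. Constancy of $\psi$ means $H^2=c\,\mathbf 1$. In these signatures $c<0$ is impossible.
\begin{itemize}
\item If $c>0$, the eigenspaces of $H$ are two orthogonal non-degenerate planes. Let $k_1,k_2$ be the rotations or boost in these planes. In adapted coordinates the metric of $X_3$ is $d\theta^2+\cos^2\theta\,d\varphi_1^2+\sin^2\theta\,d\varphi_2^2$ and $h\propto\cos2\theta$, or the same with hyperbolic functions.
\item If $c=0$, the image of $H$ is null, so $\hat h$ is proportional to the square of a null linear function. Then the metric is $d\theta^2+e^{2\theta}(d\varphi_1^2+d\varphi_2^2)$ and $h\propto e^{2\theta}$.
\end{itemize}
In both cases $\W\propto\dt_{\varphi_1}\wedge\dt_{\varphi_2}\wedge\dt_r$, where $r$ is the coordinate on $\R$. This is a product of commuting Killing vectors.

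\subsection{Isotropy with fixed vectors}

Write $\g=\h\oplus\m$ with $[\h,\m]\subset\m$, and let $Z\subset\m$ be the subspace fixed by $\h$. Its elements correspond to the invariant vector fields. Since $\h\subset\so(4)$, the dimension of $Z$ is $4$, $2$, $1$ or $0$.

\paragraph{The case $\dim Z=4$.} Here $\h=0$, and by \eqref{inv} the components of $\W$ in the frame of Killing vectors are constant. Hence $\W=k_1\wedge k_2\wedge k_3$ with $k_i\in\g$. The equation $dW=0$ becomes $[k_1,k_2]\wedge k_3+\text{cyclic}=0$, which says that the $k_i$ span a unimodular subalgebra.

The $k_i$ then preserve $\W$, so $w$ is constant along the leaves, and the leaves are flat for every invariant metric. In an orthonormal basis with $[e_2,e_3]=\lambda_1e_1$ and cyclic, their scalar curvature is $\sum_{i<j}\lambda_i\lambda_j-\frac12\sum_i\lambda_i^2$ \cite{Mil}. A change of metric rescales the $\lambda_i$ independently, so all of them vanish. This is the form (I).

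\paragraph{The case $\dim Z=1$.} Here $\h=\so(3)$. There are no invariant two-forms, so the invariant unit one-form is closed, and we write it as $dr$. The level sets of $r$ are isotropic. Hence $\phi=dr^2+e^{2ar}\phi_3$, where $\phi_3$ has constant curvature $q$, and homogeneity requires $aq=0$. The algebra $\g$ contains all isometries of the level sets, and it contains $\dt_r$ if $a=0$.

If $a\ne0$, then $X=H^4$ and the leaves are parallel horospheres. By \eqref{inv} this family is preserved by the flow of $\dt_r$, which in the half-space model stretches the vertical coordinate only. So the leaves are the planes $r=\text{const}$, and we get (I).

If $a=0$, then $W(\dt_r)$ is constant by \eqref{xi}. For $q=0$ this gives $Y\dt_r=0$, so the rotation in \eqref{flat} belongs to $\g$. For $q\ne0$, the $r$-component of \eqref{lin} gives $R\,W(\dt_r)=0$. We are then in the case $m=2$ of Section \ref{sec:cc}, and we get (I).

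\paragraph{The case $\dim Z=2$.} Now $\h$ is generated by a rotation $M$ of a plane $\Pi$, and $\m=\Pi\oplus Z$. Adding multiples of $M$ to the elements $\zeta\in Z$, we arrange that $[\zeta,e]=a(\zeta)e$ for $e\in\Pi$, with $a(\zeta)$ real. Then $Z$ is a subalgebra and $a([Z,Z])=0$.

For a basis of $\Pi$ we have $[e_1,e_2]=qM+z$ with $z\in Z$. The Jacobi identity gives $aq=0$ and $[\zeta,z]=2a(\zeta)z$. There are three possibilities, with the following invariant metrics:
\begin{equation}
\begin{aligned}
&\text{(i)}&&a=0,\ Z\text{ abelian}:&&\phi=\phi_\Sigma+L(dy_3+\epsilon\mathcal A)^2+dr^2,\\
&\text{(ii)}&&a=0,\ Z\text{ non-abelian}:&&\phi=\phi_\Sigma+L(dr^2+e^{2r}dy_3^2),\\
&\text{(iii)}&&a\ne0:&&\phi=dr^2+e^{2r}(dy_1^2+dy_2^2)+Le^{2br}(dy_3+\epsilon\mathcal A)^2 .
\end{aligned}
\end{equation}
Here $L>0$ is arbitrary, $\Sigma$ is a surface of constant curvature $q$, and $d\mathcal A$ is the area form of $\Sigma$ or of the plane $(y_1,y_2)$. We have $\epsilon=0$ if $z=0$ and $\epsilon=1$ otherwise. In (iii), $\epsilon=1$ requires $b=2$.

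\medskip\noindent(i) The invariant fields $\dt_3,\dt_r$ are central elements of $\g$. By \eqref{xi}, $W(\dt_3)$ and $W(\dt_r)$ are constant. If $q=\epsilon=0$, the fibre is flat and $Y$ annihilates $\dt_3$ and $\dt_r$. So the rotation in \eqref{flat} belongs to $\g$.

Otherwise note that the Ricci eigenvalues are $q-\epsilon L/2$ (twice), $\epsilon L/2$ and $0$. Contracting \eqref{lin} with the two invariant fields gives
\[
(2q-\epsilon L)\,W(\dt_3)=0,\qquad(2q-\epsilon L/2)\,W(\dt_r)=0
\]
for all $L$. Hence $h$ is a function on $\Sigma$. Then $|Y|^2=|Y_\Sigma|^2+\frac12\epsilon Lw^2$, where $Y_\Sigma$ is the Hessian on $\Sigma$, and the right-hand side of \eqref{quad} is $\frac12\epsilon Lw^2$. Thus $Y_\Sigma$ is pure trace, and the Hamiltonian vector field of $h$ is a Killing vector of $\Sigma$. It lifts to some $k\in\g$, and $\W\propto k\wedge\dt_3\wedge\dt_r$ has the form (I).

\medskip\noindent(ii) The invariant fields are $\dt_r$ and $e^{-r}\dt_3$, with divergences $1$ and $0$. By \eqref{xi} we may take $h=e^r(c\,y_3+p)$, with $c$ constant and $p$ a function on $\Sigma$. Then $\Delta h=2h/L+e^r\Delta_\Sigma p$. The components of \eqref{lin} along $\Sigma$ read
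\[
d\Delta_\Sigma p+2q\,dp=\tfrac2L\,dp
\]
for all $L$, so $p$ is constant. The remaining components give $q=0$. Hence
\[
\W\propto P_1\wedge P_2\wedge\big(c(\dt_r-y_3\dt_3)-p\,\dt_3\big),
\]
which has the form (I).

\medskip\noindent(iii) The invariant fields are $\dt_r$ and $e^{-br}\dt_3$, with divergences $c=b+2$ and $0$. By \eqref{xi}, $W(\dt_3)$ is proportional both to $e^{cr}$ and to $e^{br}$, so it vanishes. Therefore
\[
W=e^{cr}(p_0\,dr+dp),\qquad dp_0=c\,dp,
\]
where $p_0$ and $p$ depend on $y_1,y_2$ only. If $\epsilon=1$, then $\Delta h$ does not depend on $L$, while $R-\Ric_{rr}=-16-L/2$. The $r$-component of \eqref{lin} then gives $p_0=0$, so $W=0$.

Let $\epsilon=0$. The Ricci eigenvalues along $r,y_1,y_2,y_3$ are $-(2+b^2),-c,-c,-bc$. The non-zero orthonormal components of $Y$, with $i,j=1,2$, are
\[
\begin{aligned}
Y_{rr}&=c\,e^{cr}p_0,&Y_{ri}&=(c-1)e^{(c-1)r}\dt_ip,\\
Y_{33}&=b\,e^{cr}p_0,&Y_{ij}&=e^{(c-2)r}\dt_i\dt_jp+e^{cr}p_0\delta_{ij}.
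\end{aligned}
\]
In \eqref{quad} the coefficient of $e^{(2c-4)r}$ gives $\dt_i\dt_jp=\alpha\delta_{ij}$, and $\alpha$ is then necessarily constant. The coefficient of $e^{(2c-2)r}$ gives
\begin{equation}
(2c^2-5c+4)\,|\dt p|^2=2(c-1)\,\alpha\,p_0 .
\end{equation}
Taking the Laplacian of this equation we find $\alpha(c-2)=0$.

If $\alpha=0$, then $dp=0$ because $2c^2-5c+4>0$, and $\W\propto\dt_1\wedge\dt_2\wedge\dt_3$. If $\alpha\ne0$, then $b=0$, and after a translation $h=\frac12\alpha e^{2r}(y_1^2+y_2^2)$. This means
\[
\W\propto(\dt_r-y_1\dt_1-y_2\dt_2)\wedge M\wedge\dt_3 .
\]
Both tri-vectors have the form (I).

\subsection{Isotropy without fixed vectors}

Let $Z=0$. There are no invariant one-forms or three-forms, so all invariant two-forms are closed. If $\h=\so(4)$, then $\g$ is the full isometry algebra of a space of constant curvature, and Section \ref{sec:cc} applies directly.

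Otherwise $\h$ does not project onto both $\mathfrak{su}(2)$ factors of $\so(4)$, since the diagonal $\so(3)$ fixes a vector. Hence $\h$ commutes with a complex structure $I$.

A rotation with two non-zero weights preserves no tensor of rank three, unless the ratio of the weights is $1:2$ up to sign. So $[\m,\m]\subset\h$, except possibly when $\h$ is generated by such a rotation. In that case $\m=V_1\oplus V_2$, labelled by the weights, and the only possible component of $[\m,\m]$ outside $\h$ is $[V_2,V_1]\subset V_1$.

\paragraph{Symmetric fibres.} If $[\m,\m]\subset\h$, all invariant tensors are parallel and $\g$ contains the transvections. In particular $\phi$ is K\"ahler. For the K\"ahler form $\omega$ we have $v_\omega=\pm I\nabla h$, which is a Killing vector by \eqref{kill}. A Killing potential obeys $d\Delta h=-2\,\Ric\,dh$. Comparing with \eqref{lin} gives $\Ric\,W=\frac12R\,W$, so the Ricci eigenvalues are $(\lambda,\lambda,0,0)$, with $W$ in the first eigenspace.

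If $\lambda\ne0$, then $X=\Sigma\times\R^2$ and $h$ is a Killing potential on $\Sigma$. Thus $\W\propto v_\omega\wedge P_3\wedge P_4$ has the form (I).

If $\lambda=0$, the symmetric space $X$ is Ricci flat, hence flat, and \eqref{flat} holds with $P_m\in\g$. It remains to show that $M\in\g$ when $\alpha\ne0$. For any invariant $\omega$ we have, up to a translation,
\[
v_\omega=\alpha\big(\omega(P_3,P_4)\,M+\omega(P_4,M)\,P_3+\omega(M,P_3)\,P_4\big).
\]
This is a Killing vector only if $\omega$ has no components mixing the planes $(12)$ and $(34)$. Hence $M$ preserves every invariant two-form. For the K\"ahler form $\omega(P_3,P_4)\ne0$, so by \eqref{kill} $M$ also preserves every invariant metric. By maximality, $M\in\g$.

\paragraph{The remaining fibre.} Let $[V_2,V_1]\ne0$. The Jacobi identity for two elements of $V_1$ and one of $V_2$ gives $[V_1,V_1]=0$. Then $\h\oplus V_2$ acts on the ideal $V_1$ as $\mathfrak{sl}(2,\R)$. So $\g=\mathfrak{sl}(2,\R)\ltimes\R^2$, and
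\begin{equation}
\phi=L\,\frac{|d\tau|^2}{(\mathrm{Im}\,\tau)^2}+\frac{|dy_1+\tau\,dy_2|^2}{\mathrm{Im}\,\tau}.
\end{equation}
Since $L$ is arbitrary, $v_\omega$ preserves each of the two terms separately.

For $\omega=dy_1\wedge dy_2$ the vector $v_\omega$ points along $\tau$. It can preserve the second term only if it vanishes, which means $h=h(y_1,y_2)$. For the area form of the $\tau$-plane, $v_\omega$ is then proportional to the Hamiltonian vector field of $h$ in the $y$-plane. It preserves the second term for all $\tau$, so it is a translation.

Thus $h$ is linear and $\Delta h=0$. But the Ricci tensor vanishes along the $y$-plane and $R=-3/L$, so \eqref{lin} gives $W=0$.

This exhausts all cases and proves that (b) implies (c).

\section{Sufficient conditions}\label{sec:suf}

\subsection{The two families generate solutions}

The form (I) is the known abelian deformation. Where $\W\ne0$, choose coordinates with $k_i=\dt_i$. Then $O(\W)$ is constant. It is the element
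\[
\tau\to\frac{\tau}{1-\tau},\qquad\tau=C_{123}+i\sqrt{\det\phi_{ij}},
\]
of the $\mathrm{SL}(2,\R)$ symmetry of 11D supergravity reduced along three commuting spacelike isometries \cite{CJLP,LM,BDMOS}.

We use this symmetry in the following standard form. It maps any solution invariant under the $k_i$ to a solution, with no restriction on the eight-dimensional fields. The new metric, and the components of the new three-form with a leg along some $k_i$, are algebraic in $G$ and $C$ and covariant under unimodular changes of the $k_i$. The remaining components make up a three-form $c$ on the eight-dimensional quotient, which is fixed by $F'$ up to a closed form.

Since $N>0$, the deformed fields are smooth at the zeros of $\W$. They solve \eqref{eom} there by continuity.

For the form (II) write $\W=\W_1+\W_2$, where
\begin{equation}
\W_1=P_1\wedge P_2\wedge P_4,\qquad\W_2=M\wedge P_3\wedge P_4 .
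\end{equation}
Both terms have the form (I), and we apply them in turn, as for almost abelian bi-vectors \cite{vT}.

Deforming an invariant solution by $\W_1$ gives a solution. Since $M$ and all $P_m$ preserve $\W_1$, they preserve the new metric, the new flux and the algebraic part of the new three-form. They therefore preserve $dc$. On the quotient, with coordinates $(x^\mu,y^3)$, only $P_3$ acts non-trivially. By the Poincar\'e lemma in $x^\mu$, we can choose $c$ independent of $y^3$. This choice affects neither $C'_{mnk}$ nor $A'_{\mu mn}$, because $c$ has at most one leg along $X$.

The intermediate solution, including its potential, is thus invariant under the commuting vectors $M,P_3,P_4$. Deforming it by $\W_2$ gives a solution, and by \eqref{group} this is the deformation of the original background by $\W$. Hence (c) implies (a), and the theorem is proved.

The deformed metric for (II) is \eqref{map} with
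\begin{equation}
W=\sqrt{\det\phi}\;d\Big(y_3+\tfrac12(y_1^2+y_2^2)\Big).
\end{equation}
Its leaves are not flat, so this family cannot be written in the form (I).

\subsection{Consequences}\label{sec:cons}

\paragraph{The algebraic conditions are necessary.} Both tri-vectors \eqref{forms} are tri-Killing with constant coefficients. The form (I) obeys \eqref{YB} trivially. For (II) we have $\rho=P_4\wedge\mathsf r$, with $\mathsf r=P_1\wedge P_2+M\wedge P_3$ and $P_4$ commuting with the other generators. Unimodularity follows from $[P_1,P_2]=[M,P_3]=0$.

Each term of the second equation in \eqref{YB} is a component of a Schouten bracket $[\iota_\alpha\rho,\rho]$ with $\alpha\in\g^*$. This bracket equals $\pm\alpha(P_4)\,P_4\wedge[\mathsf r,\mathsf r]$. It vanishes because $M$ preserves $P_1\wedge P_2$.

Hence every solution generating $\W$ is independent of $x^\mu$ and is represented by a solution $\rho$ of \eqref{YB}. We say ``represented'' because different $\rho$ can give the same $\W$. For instance, $M\wedge P_1\wedge P_2$ vanishes as a tri-vector field.

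\paragraph{Three-dimensional orbits.} Let $\W$ be tangent to three-dimensional orbits $X_3$ and map all invariant solutions to solutions. Apply the theorem to $X_3\times\R$ with the algebra $\g\oplus\R$. The kernel of $W$ is now an invariant distribution, which excludes (II). So $\W$ has the form (I), with the $k_i$ tangent to $X_3$.

\paragraph{Compact algebras and free actions.} The form (II) needs a non-compact algebra with non-trivial isotropy. If $\g$ is compact or acts freely, only abelian deformations remain. The isometry algebras of $S^4$, $\mathbb{CP}^2$ and $S^2\times S^2$ have rank two, so for them $\W=0$.

\paragraph{Unimodularity alone is not enough.} This can be seen on Minkowski space. For $W=dh$ the flux of \eqref{vac} is $\pm\dv(W/N)\,d^4y$, and the exact Maxwell equation is
\begin{equation}\label{mink}
N\Delta h-2Y(W,W)=\text{const}.
\end{equation}
The tri-vector $\alpha M_{12}\wedge P_3\wedge P_4+\beta M_{34}\wedge P_1\wedge P_2$ is unimodular, since the factors of each term commute. It has $h=\frac12(\alpha r_1^2+\beta r_2^2)$, where $r_1,r_2$ are the radii in the two planes. The left-hand side of \eqref{mink} equals
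\[
2(\alpha+\beta)+2\alpha\beta(\alpha r_1^2+\beta r_2^2),
\]
which is not constant for $\alpha\beta\ne0$. Thus the statement of \cite{GM} that unimodularity suffices in the SL(5) case does not extend to actions with isotropy.

Similarly, the $\so(4)$ tri-vector considered on flat space in \cite{MP} has $h=\frac14\gamma|y|^4$. The left-hand side of \eqref{mink} is then $6\gamma|y|^2$, so this deformation is not a solution.

\section{Summary and Discussion}\label{sec:dis}

We have replaced the sufficient conditions of \cite{BGM24} by a necessary and sufficient one, and we have solved it. Along spacelike orbits of dimension at most four, a solution generating tri-vector is either abelian or a composition of two abelian steps of the specific form (II). The tri-Killing ansatz, independence of the external coordinates, unimodularity and the generalized Yang--Baxter equation all follow from the 11D field equations. External fluxes impose no further conditions, since vacuum solutions with pure gauge three-forms already detect all of them.

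The full tensor equation in \eqref{leaf} is essential. On $S^4$, Cartan's isoparametric cubic \cite{Car} obeys $\Delta h=-18h$ and $w^2=9(1-h^2)$. It satisfies \eqref{lin}, \eqref{quad} and both scalar equations in \eqref{leaf}. It is excluded only because its level sets are not flat.

The theorem concerns deformations that work for the whole class of invariant solutions, which is the property considered in \cite{BGM24}. An individual background may admit more. Examples with Lorentzian fibres are the $P\wedge P\wedge M$ and $D\wedge P\wedge P$ deformations of $\mathrm{AdS}_4\times S^7$ found in \cite{BGM20}, which have $dW\ne0$. The theorem also does not cover backgrounds whose flux has no invariant potential, such as $\mathrm{AdS}_7\times S^4$ with $\g=\so(5)$.

We leave open the classification for Lorentzian orbits, where the positivity used in Sections \ref{sec:null} and \ref{sec:cc} is lost. It would also be interesting to treat orbits of higher dimension and Type IIB backgrounds. The argument of Section \ref{sec:null} uses only the deformed metric and is a natural starting point there.

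\appendix

\section{Index conventions}

\begin{equation}
\begin{aligned}
&\hat\mu,\hat\nu,\ldots=1,\dots,11&&\text{all directions};\\
&\mu,\nu,\ldots=1,\dots,7&&\text{external directions};\\
&m,n,k,l=1,\dots,4&&\text{internal directions};\\
&i,j,\ldots&&\text{directions along the leaves, or as stated};\\
&M,N,\ldots=1,\dots,5&&\text{fundamental representation of SL(5)};\\
&\alpha,\beta,\ldots=1,\dots,\dim\g&&\text{Killing vectors}.
\end{aligned}
\end{equation}
Internal coordinates are written with lower indices in explicit formulas.

\end{document}
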